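\documentclass[reprint,prb,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{result}{Result}
\newcommand{\HF}{\text{-HF}}
\newcommand{\NNBF}{\text{NNBF}}
\newcommand{\hNNBF}{\text{hNNBF}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Finite-width hierarchy of fermionic neural network quantum states: From exact inclusion to exponential separation of hidden fermions and backflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hidden fermion determinant states (HFDS) can be rewritten in the form of neural network backflow (NNBF). The known rewriting needs the inverse and the determinant of a network output, and it gives an inclusion only at infinite width, where both families contain every state. Here we compare the two at finite width, for $N$ fermions in $L$ spin orbitals and ReLU networks with $D$ hidden layers. For $D\ge2$, we prove that a generic HFDS with $r\le\min\{N,N^2/(L-N)\}$ hidden fermions is exactly an NNBF state of the same depth and polynomially larger width. If the backflow is applied to holes, the inclusion holds for all $r\le L-N$ with the hidden layers unchanged. At half filling, $r=N$ makes the two families equivalent. For small $r$ the inclusion is exponentially strict: at half filling there are NNBF states with one hidden layer of width $O(L^3)$ whose smallest exact HFDS has width $2^{L/(rD)}$, up to polynomial factors. The lower bound allows arbitrary real weights and limits of HFDS, and a version of it survives an exponential neural Jastrow factor. Finally, for one hidden layer with finite-precision weights, we obtain a separation at fixed fidelity.
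\end{abstract}

\maketitle

\section{Introduction}

The state of a many-fermion system has exponentially many amplitudes, and a variational calculation can explore only a small family of them. Most families start from a Slater determinant of single-particle orbitals (SPO) and add correlation to it, traditionally through a Jastrow factor~\cite{Foulkes}. Neural networks have made this second step far more flexible~\cite{CarleoTroyer}. In neural network backflow (NNBF) the network outputs the SPO as a function of the configuration~\cite{LuoClark}. In a hidden fermion determinant state (HFDS) the SPO stay fixed, and the network supplies $r$ extra rows of an enlarged determinant~\cite{Moreno}.

Liu and Clark~\cite{LiuClark} brought the two into a common form. They showed that an HFDS is a backflow determinant with a rank-$r$ correction, times an $r\times r$ determinant factor, and that for $r\le N$ the factor can be absorbed at the price of doubling the rank. Their numerics led them to expect that NNBF contains HFDS in this range and is the larger family.

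Both parts of this expectation were left open at finite width. The rewritten SPO contain a matrix inverse, for which Ref.~\cite{LiuClark} estimates a cost of order $r!$ neurons or many more layers. The strict inclusions given there compare SPO matrices, and different SPO can give the same state. Infinite width does not help, since there $r=1$ is already universal~\cite{Moreno}. Later work has found similar accuracy for the two families numerically~\cite{Sharma}, and recent lecture notes give the relation in its original form~\cite{Bohrdt}. In the continuum, generalized Slater--Jastrow states are known to be complete~\cite{CarleoRossi} and to be exponentially more efficient than sums of Slater determinants~\cite{ZweigBruna}. These results do not compare HFDS with NNBF.

In this work, we prove both an inclusion and its strictness at finite width (see Table~\ref{tab:main}). For the inclusion, we eliminate $r$ \emph{static} rows of the enlarged determinant and keep the hidden ones. The network then only has to move its outputs to the right places, which takes no additional layer. This covers all $r\le N$ at or above half filling, and $r\le N^2/(L-N)$ below it. A backflow for holes covers the remaining $r\le N$.

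For strictness, we exhibit NNBF states of polynomial width that an HFDS of fixed depth reproduces at polynomial width if and only if $r=\Omega(L/\log L)$. This applies in particular to the architecture of Ref.~\cite{LiuClark}, which has two ReLU layers. Our starting point is a bound of Krishnan and Mossel~\cite{KM} on the rational span of the values of a ReLU network, an argument in the tradition of Shoup and Smolensky~\cite{SS}. Their bound cannot be applied as it stands, because a generic Slater determinant has exponentially many rationally independent amplitudes without any network. We overcome this by working over the field generated by the static orbitals.

Finally, we ask what remains of the separation when an exponential Jastrow factor is allowed, or when only a fixed fidelity is required.

\begin{table*}[t]
\caption{\label{tab:main}Exact relations between the wave functions. The first four rows convert a network of depth $D$ and width $w$ into one of the same depth, with $D\ge2$ in rows two to four. The matrix $Z$ collects the static orbitals of the HFDS. The last row holds for every $D\ge1$.}
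\begin{ruledtabular}
\begin{tabular}{llll}
From & To & Range & Width\\
\hline
$r$-HF, $Z$ of full rank & hole NNBF & $r\le L-N$ & $w$ (same hidden layers)\\
$r$-HF, any $Z$ & NNBF & $r\le\lceil N^2/L\rceil$ & $O(L^5w)$\\
$r$-HF, generic $Z$ & NNBF & $r\le\min\{N,N^2/(L-N)\}$ & $O(L^5w)$\\
NNBF & $r$-HF & $r=\max\{N,L-N\}$ & $O(L^4w)$\\
$\Psi_\theta\in\NNBF(1,O(L^3))$ & $r$-HF & $N=L/2$, $r\le L$ & $2^{L/(rD)}L^{\pm O(1)}$, necessary and sufficient
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Neural Network Backflow}

We consider $0<N<L$ fermions in $L$ spin orbitals, which we call sites. A configuration $c\in\{0,1\}^L$ has $N$ ones and is identified with its set of occupied sites. For a matrix $A$ with $L$ rows, $A[c]$ denotes the occupied rows in increasing order.

A network of depth $D$ and width $w$ has the hidden layers
\begin{equation}
h^{(0)}=c,\qquad h^{(l)}=\sigma\big(W^{(l)}h^{(l-1)}+b^{(l)}\big)
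\end{equation}
for $l=1,\dots,D$. Each layer has at most $w$ neurons, $\sigma(z)=\max\{z,0\}$, and the weights are arbitrary real numbers. An \emph{output} is any affine function of $h^{(D)}$. Output weights and static matrices may be real or complex.

The class $\NNBF(D,w)$ consists of the wave functions
\begin{equation}
\Psi(c)=\det\big(\widetilde A(c)[c]\big),\tag{NNBF}
\end{equation}
where $\widetilde A(c)$ is an $L\times N$ matrix of outputs. The static SPO are included as the output bias.

The same construction can be applied to the holes $\bar c=1-c$, as is done in Ref.~\cite{LiHoles}. The class $\hNNBF(D,w)$ consists of the wave functions $\det(\widetilde A(c)[\bar c])$, with $\widetilde A(c)$ an $L\times(L-N)$ matrix of outputs.

\section{Hidden Fermion Determinant States}

An HFDS has static matrices $A$ and $B$ of sizes $L\times N$ and $L\times r$, and output matrices $C(c)$ and $F(c)$ of sizes $r\times N$ and $r\times r$. We write $m=N+r$, $Z=[A\ B]$ and $Y=[C\ F]$. The class $r\HF(D,w)$ consists of the wave functions
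\begin{equation}
\Psi(c)=\det\begin{bmatrix}Z[c]\\ Y(c)\end{bmatrix}.\tag{$r$-HF}
\end{equation}
We call $Z$ \emph{generic} if every $\min\{m,L\}$ of its rows are linearly independent. Such matrices form an open dense set.

The rewriting of Ref.~\cite{LiuClark} is the Schur complement
\begin{equation}
\Psi(c)=\det F\,\det\big((A-BF^{-1}C)[c]\big).\label{eq:schur}
\end{equation}
The low-rank classes studied there are special HFDS with the same hidden layers. The class $r$-BF has $F=I$, and $r$-JSD has $C=0$. The class $r$-JBF, $\det F\det((A-BC)[c])$, is a $2r$-HF with static matrix $[A\ B\ 0]$ and hidden rows $[C\ I]\oplus F$. Our lower bounds therefore apply to all of them.

\section{Analytical Methods}

We use three tools. The first two build one wave function from another, and the third shows when this cannot be done.

\subsection{Elimination of Unit Rows}

Let $E$ have the unit rows $e_{p_1},\dots,e_{p_t}$ of length $m$, with $p_1<\dots<p_t$. Let $q_1<\dots<q_{m-t}$ be the other column indices. For any $(m-t)\times m$ matrix $X$, the Laplace expansion gives
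\begin{equation}
\det\begin{bmatrix}X\\E\end{bmatrix}=\epsilon\,\det\big[(-1)^{q_j}X_{iq_j}\big]_{i,j}.\label{eq:laplace}
\end{equation}
The sign $\epsilon$ depends only on $m$ and $t$, because $\sum_ap_a+\sum_jq_j$ is constant. The same holds with $E$ placed on top. Removing unit rows thus involves no arithmetic on $X$ beyond signs.

\subsection{Gated Neurons}
\label{sec:gates}

A \emph{test} is an inequality $\ell(c)\ge0$, with $\ell$ affine and integer valued. A \emph{gate} $\Gamma$ is a conjunction of tests, and $1_\Gamma$ is its indicator.

Consider a network with $D\ge2$, and $n_g$ gates built from $n_t$ tests in total. We add a neuron $\sigma(-\ell)$ for each test to the first layer and copy it up to layer $D-1$. The sum $v_\Gamma=\sum_{\ell\in\Gamma}\sigma(-\ell)$ is zero when $\Gamma$ holds and at least one otherwise. Let $z_j$ be the arguments of the original last-layer neurons, and take $\Lambda\ge\max_{j,c}|z_j(c)|$. Then
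\begin{equation}
\sigma(z_j-\Lambda v_\Gamma)=1_\Gamma\,\sigma(z_j),\qquad \sigma(1-v_\Gamma)=1_\Gamma .\label{eq:gate}
\end{equation}
We use these as the new last layer. The result has depth $D$ and width at most $\max\{w+n_t,\,n_g(w+1)\}$. Its outputs include every sum $\sum_\Gamma1_\Gamma\,y_\Gamma$ in which the $y_\Gamma$ are outputs of the original network.

\subsection{Span of the Amplitudes}

For a field $\K\subset\mathbb C$, let $\dim_\K\Psi$ be the dimension over $\K$ of the span of the numbers $\Psi(c)$. It does not depend on the normalization of $\Psi$. We also define
\begin{equation}
P=(L+1)^2(w+1)^D.
\end{equation}
Appendix~\ref{app:span} shows that for every $\Psi$ in the closure of $r\HF(D,w)$ there is a field $\K$ with
\begin{equation}
\operatorname{trdeg}\K\le L(N+r),\qquad \dim_\K\Psi\le P^{\,r}.\label{eq:span}
\end{equation}
Here $\operatorname{trdeg}$ is the transcendence degree over $\Q$. For an HFDS itself, $\K$ is generated by the entries of $Z$. The static orbitals thus fix the field, while the network fixes the dimension.

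\section{Comparison between Wave Functions}

\subsection{Hidden Fermions as a Backflow of Holes}

We begin with the relation that needs no change to the hidden layers.

\begin{result}\label{res:holes}
Let $1\le r\le L-N$. Every state in $r\HF(D,w)$ with $Z$ of full rank is in $\hNNBF(D,w)$, with the same hidden layers and with only $r$ of the $L-N$ hole orbitals depending on $c$. Conversely, every state in $\hNNBF(D,w)$ is in $(L-N)\HF(D,w)$.
\end{result}

The derivation is in Appendix~\ref{app:holes}. Each hidden fermion is one configuration-dependent hole orbital. In this picture the inverse and the determinant factor of Eqn.~\eqref{eq:schur} never appear.

For the half-filled Hubbard model on a bipartite lattice, the particle--hole transformation preserves the Hamiltonian and exchanges the two backflow classes. Hence $N\HF(D,w)$ and $\NNBF(D,w)$ have exactly the same optimal energy, for every $D$ and $w$. Any advantage of NNBF at equal network size must therefore vanish at this end of the range $r\le N$.

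\subsection{Removal of the Determinant Factor at Fixed Depth}

We now turn to the standard NNBF, whose determinant has size $N$.

\begin{result}\label{res:incl}
Let $D\ge2$ and $1\le r\le N$. A state in $r\HF(D,w)$ is exactly a state in $\NNBF(D,O(L^5w))$ if either
\begin{enumerate}
\item[(a)] $r\le\lceil N^2/L\rceil$, or
\item[(b)] $Z$ is generic and $r\le\lceil N\min\{N+r,L\}/L\rceil$.
\end{enumerate}
The inequality in (b) holds for all $r\le\min\{N,N^2/(L-N)\}$.
\end{result}

The construction, given in Appendix~\ref{app:incl}, rests on a list of at most $L$ static bases for the columns of $Z$. In each basis, the rows belonging to a certain window of sites are unit vectors. Every configuration with nonzero amplitude occupies at least $r$ sites of some window, and Eqn.~\eqref{eq:laplace} removes the corresponding $r$ rows. The hidden rows take their places. The choice of window and the placement of entries depend only on occupation counts, so gates can implement them.

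Since generic $Z$ are dense, in range (b) the optimal energy of these NNBF states is at most that of $r\HF(D,w)$, for any Hamiltonian. For $N\ge L/2$ this is the whole range $r\le N$. For $N<L/2$, Result~\ref{res:holes} covers that whole range with holes. In the example $L=32$, $N=14$ of Ref.~\cite{LiuClark}, case (a) reaches $r=7$, case (b) reaches $r=12$, and the hole picture reaches $r=18$.

The same tools give a converse (Appendix~\ref{app:reverse}). For $D\ge2$,
\begin{equation}
\NNBF(D,w)\subset\max\{N,L-N\}\HF\big(D,O(L^4w)\big).\label{eq:reverse}
\end{equation}
At half filling, NNBF and generic $N$-HF therefore reproduce each other at the same depth with polynomial overhead.

\subsection{Cost of Using Fewer Hidden Fermions}
\label{sec:sep}

We next ask whether a wider or deeper network can make up for a small $r$. Fix $0<\nu\le1/2$, let $\nu L\le N\le(1-\nu)L$, and take $L$ large in terms of $\nu$. Let $n=O(\log L)$ be the smallest integer with
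\begin{equation}
(1-\nu)^n\le\frac1{8L^2}.\label{eq:n}
\end{equation}
Cover the sites by $k=\lceil L/n\rceil$ blocks of $n$ sites, allowing the last two blocks to overlap. Let $x_\beta(c)\in\{0,1\}^n$ be the occupation pattern on block $\beta$. Given tables of real numbers $\theta_{\beta x}$, we define
\begin{equation}
\Psi_\theta(c)=\det V[c]\,\big(1+\mu(c)\big),\quad \mu(c)=\prod_{\beta=1}^k\theta_{\beta x_\beta(c)}.\label{eq:target}
\end{equation}
Here $V_{ij}=i^{\,j-1}$ is an $L\times N$ Vandermonde matrix, so $\det V[c]$ is a nonzero integer. The factor $\mu$ is a correlator product~\cite{Changlani}. From now on the $\theta_{\beta x}$ are algebraically independent over $\Q$, which is true for almost every choice.

\begin{result}\label{res:sep}
The state $\Psi_\theta$ is an NNBF state with one hidden layer of width $k2^n=L^{O(1)}$. If it lies in the closure of $r\HF(D,w)$, for any $r,D,w\ge1$, then
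\begin{equation}
\big[(L+1)^2(w+1)^D\big]^r\ge\frac12\binom LN .\label{eq:lower}
\end{equation}
The same bound holds for the NNBF state obtained from this hidden layer with almost every real output layer. Conversely, for $r\le L$ the state $\Psi_\theta$ is in $r\HF(D,w)$ with
\begin{equation}
w\le L+2r\,4^n\,2^{L/(rD)}.\label{eq:upper}
\end{equation}
\end{result}

The tables have many more entries than $Z$. Whatever the static orbitals are, they can account for only a few table entries, and half of the configurations use none of those. The amplitudes of these configurations stay linearly independent, and Eqn.~\eqref{eq:span} gives the lower bound (Appendix~\ref{app:lower}). For the upper bound, each hidden fermion and each layer handles an equal share of the blocks (Appendix~\ref{app:upper}).

At half filling we have $2^n<16L^2$ and $\binom LN\ge2^L/(L+1)$. The NNBF width is then $O(L^3)$, while the smallest HFDS width obeys
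\begin{equation}
\frac{2^{L/(rD)}}{2(L+1)^3}\le w_{\min}+1\le O(L^5)\,2^{L/(rD)}.
\end{equation}
The exponent is thus determined exactly. Halving $r$ squares the required width, up to polynomial factors, so the hierarchy in $r$ holds for states and not only for SPO.

Let ``poly'' denote families of states whose width is polynomial in $L$. At fixed filling and fixed $D\ge2$, Results~\ref{res:incl} and~\ref{res:sep} combine to give
\begin{equation}
r\HF(D,\text{poly})\subsetneq\NNBF(D,\text{poly}),\quad r=o\Big(\frac{L}{\log L}\Big).\label{eq:strict}
\end{equation}

\subsection{Exponential Jastrow vs Hidden Fermions}

An exponential Jastrow factor $e^{f(c)}$, with $f$ a network output, is a natural way to escape this bound. It turns sums into products, so Eqn.~\eqref{eq:span} no longer applies. Nevertheless, it cannot remove the exponential cost.

\begin{result}\label{res:exp}
Suppose $\Psi_\theta=e^{f}\psi$, where $\psi\in r\HF(D,w)$ with $r\ge0$, and $f$ is a real or complex output of the same network. Then
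\begin{equation}
\big[(L+1)^2(w+1)^D\big]^{2r+2}\ge\frac12\binom LN .
\end{equation}
\end{result}

Appendix~\ref{app:exp} proves this by taking a logarithmic derivative, which makes the Jastrow factor linear again. The result covers the class $r$-expJBF of Ref.~\cite{LiuClark} and, at $r=0$, neural Slater--Jastrow states of any fixed depth.

\subsection{Comparison at Fixed Fidelity}

The previous two results concern exact representation. For one hidden layer, the architecture of the square-lattice benchmarks of Ref.~\cite{Moreno}, we can also bound the fidelity. Let $L$ be a multiple of four, let $N=L/2$, and define
\begin{equation}
|\Xi\rangle=\prod_{\beta=1}^{L/4}\frac{a^\dagger_{4\beta-3}a^\dagger_{4\beta-2}+a^\dagger_{4\beta-1}a^\dagger_{4\beta}}{\sqrt2}\,|0\rangle .
\end{equation}
We say that a neuron has $b$-bit weights if its input weights are a common real scale times integers of modulus at most $2^b$.

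\begin{result}\label{res:fid}
The state $\Xi$ is in $\NNBF(1,L)$. Let $\Psi$ be a normalized HFDS with one hidden layer of $w$ neurons with $b$-bit weights. For any activation function, biases, output weights and static orbitals,
\begin{equation}
|\langle\Xi|\Psi\rangle|^2\le\big[w(2^{b+1}L+1)\big]^{r/2}\,(3/4)^{L/8}.
\end{equation}
\end{result}

A fixed fidelity thus requires $r\,(b+\log wL)=\Omega(L)$. The proof in Appendix~\ref{app:fid} expands the HFDS in Slater determinants, as Abrahamsen and Lin did for shallow networks in the continuum~\cite{AL}. That products such as $\Xi$ need exponentially many determinants is already known, even for general Gaussian states~\cite{Wei,RS}. We include a short direct estimate to obtain the constants.

\section{Summary and Overview}

We have compared HFDS and NNBF as families of states at finite network size. For every filling and every $r\le N$, a generic HFDS of depth $D\ge2$ is an NNBF state of the same depth and polynomially larger width. The backflow acts on particles when $N\ge L/2$ and can be taken to act on holes otherwise. Backflow on particles also suffices below half filling when $r\le N^2/(L-N)$.

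The inclusion is strict for $r=o(L/\log L)$. For the states $\Psi_\theta$ at half filling, the width, depth and number of hidden fermions trade against each other as $w\approx2^{L/(rD)}$. At $r=N$ and half filling the gap closes. This supports the preference for NNBF in Ref.~\cite{LiuClark} when hidden fermions are few, and shows that it cannot extend to all $r\le N$.

These statements have limits. The polynomial overheads are too large for practical use, and we make no claim about optimization. Below half filling we have not proved an inclusion in particle NNBF for all $r\le N$, and we have not proved strictness for $L/\log L\ll r<N$. Results~\ref{res:sep} and~\ref{res:exp} use the piecewise linearity of ReLU and give no quantitative lower bound on the error. A separation at fixed fidelity for two or more hidden layers remains open, and it is the natural next step toward connecting this hierarchy with variational energies.

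\appendix

\section{Construction of the Hole Orbitals}
\label{app:holes}

Here we prove Result~\ref{res:holes}. Complete $Z$ to an invertible $L\times L$ matrix $T=[Z\ Z']$, and define the $(L-N)\times L$ matrix
\begin{equation}
X(c)=\big(Y(c)\oplus I_{L-m}\big)\,T^{-1}.
\end{equation}
Its first $r$ rows are outputs of the original hidden layers, and its other rows are constant. We have
\begin{equation}
\begin{bmatrix}I_L[c]\\X(c)\end{bmatrix}T=\begin{bmatrix}Z[c]&Z'[c]\\Y(c)&0\\0&I\end{bmatrix},
\end{equation}
and the determinant of the right side is $\Psi(c)$. The rows of $I_L[c]$ are unit rows, so Eqn.~\eqref{eq:laplace} gives
\begin{equation}
\Psi(c)=\epsilon\det T\,\det\big(\widetilde A(c)[\bar c]\big),\quad \widetilde A_{ia}=(-1)^iX_{ai}.
\end{equation}
The constant prefactor can be absorbed in the first column of $\widetilde A$. For the converse, take $r=L-N$ and $Z=T=I_L$. Then $X=Y$ is an arbitrary matrix of outputs.

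For the Hubbard model, the transformation is $a_i\to\pm a_i^\dagger$, with the sign set by the sublattice. It maps $|c\rangle$ to $|\bar c\rangle$ times a constant sign and a product of single-site signs. The latter are absorbed in the rows of $\widetilde A$, and the change of input $c\to1-c$ is absorbed in the first layer. So it exchanges $\hNNBF(D,w)$ and $\NNBF(D,w)$ at half filling. Rank-deficient $Z$ are limits of full-rank ones and do not change the infimum of the energy.

\section{Explicit Construction of NNBF from HFDS}
\label{app:incl}

We prove Result~\ref{res:incl} in three steps.

\emph{1. Windows.} A window is a set of sites whose rows in $Z$ are linearly independent. We claim that there is a list of at most $L$ windows such that every $c$ with $\operatorname{rank}Z[c]=N$ occupies at least $r$ sites of one of them.

In case (b), let $g=\min\{m,L\}$ and take the $L$ cyclic intervals of $g$ sites. Each site lies in $g$ intervals, so their average overlap with $c$ is $Ng/L$. Some overlap is therefore at least $\lceil Ng/L\rceil\ge r$. Note also that $r\le N^2/(L-N)$ is equivalent to $r\le Nm/L$, which gives the last sentence of Result~\ref{res:incl}.

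In case (a), let $\mathcal I$ be the set of configurations with $\operatorname{rank}Z[c]=N$. If it is empty, then $\Psi=0$. Otherwise let $x$ be the point of least Euclidean norm in its convex hull. Minimality and $\sum_ix_i=N$ give
\begin{equation}
x\cdot c\ge\|x\|^2\ge N^2/L\qquad\text{for all }c\in\mathcal I .
\end{equation}
The hull has dimension at most $L-1$. By Carath\'eodory's theorem, $x$ is a convex combination of at most $L$ members of $\mathcal I$, and we take these as the windows. One of them overlaps $c$ in at least $\lceil N^2/L\rceil\ge r$ sites.

\emph{2. Elimination.} Fix a window and number its sites $p=1,\dots,g$. Choose an invertible $m\times m$ matrix $U$ such that the row of $ZU$ at the $p$th window site is $e_p$. Let $u_p(c)$ count the occupied sites among the first $\min\{p,g\}$ window sites, with $u_0=0$.

Suppose $u_g(c)\ge r$. Let $p_1<\dots<p_r$ be the numbers of the first $r$ occupied window sites, and let $q_1<\dots<q_N$ be the rest of $\{1,\dots,m\}$. Define an $L\times m$ matrix $X(c)$ row by row. If site $i$ is the $p$th window site and $u_{p-1}(c)<r$, then row $i$ is row $u_{p-1}+1$ of $Y(c)U$. In all other cases it is row $i$ of $ZU$.

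Multiply the HFDS matrix on the right by $U$. For each $a\le r$, exchange the $a$th hidden row with the row of window site $p_a$. The upper block becomes $X(c)[c]$, and the lower block has the rows $e_{p_1},\dots,e_{p_r}$. Equation~\eqref{eq:laplace} gives
\begin{equation}
\Psi(c)=\frac{(-1)^r\epsilon}{\det U}\,\det\big[(-1)^{q_j}X_{iq_j}(c)\big]_{i\in c,\;j\le N}.
\end{equation}
We set $\widetilde A_{ij}(c)=(-1)^{q_j}X_{iq_j}(c)$ and absorb the prefactor, which depends only on the window, in the column $j=1$.

For each $c$ we use the first window in the list with $u_g(c)\ge r$. If there is none, we set $\widetilde A(c)=0$. This is correct because then $\operatorname{rank}Z[c]<N$ and $\Psi(c)=0$.

\emph{3. Gates.} The entry $\widetilde A_{ij}$ is a fixed output of the original network, possibly a constant, once three pieces of data are known. Each is specified by a conjunction of tests.
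\begin{enumerate}
\item The window: $u_g\ge r$ for this window, and $u_g\le r-1$ for all earlier ones.
\item The type of row $i$: if $i$ is the $p$th window site, then either $u_{p-1}=a-1$ for some $a\le r$, or $u_{p-1}\ge r$. Other sites need no test.
\item The column $q=q_j\in\{j,\dots,j+r\}$: the condition is $u_{q-1}=u_q=q-j$ for $q<j+r$, and $u_{q-1}\ge r$ for $q=j+r$.
\end{enumerate}
The last condition says that $q$ is not one of the $p_a$ and that exactly $q-j$ of them precede it.

Each entry of $\widetilde A$ is thus a sum over at most $L(r+1)^2$ mutually exclusive gates. In total there are $n_g\le L^2N(r+1)^2=O(L^5)$ gates. Every test compares some $u_p$ of some window with an integer between $0$ and $r$, so $n_t=O(L^3)$. Section~\ref{sec:gates} gives a network of depth $D$ and width $O(L^5w)$ that outputs $\widetilde A$.

\section{Explicit Construction of HFDS from NNBF}
\label{app:reverse}

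To prove Eqn.~\eqref{eq:reverse}, take $r=\max\{N,L-N\}$, so that $m\ge L$ and $r\ge N$. Choose $Z=[I_L\ 0]$, which is generic. Let $q_1<\dots<q_r$ be the elements of $\{1,\dots,m\}$ that are not occupied sites. By Eqn.~\eqref{eq:laplace}, the HFDS amplitude is $\epsilon\det[(-1)^{q_j}Y_{aq_j}]_{a,j}$.

Let $X(c)=\widetilde A(c)[c]\oplus I_{r-N}$, and let $u_p$ count the occupied sites with index at most $p$. We set
\begin{equation}
Y_{aq}=(-1)^qX_{aj},\qquad j=q-u_{q-1},
\end{equation}
with $Y_{aq}=0$ if $j>r$. For $q=q_j$ this rule returns the index $j$. The amplitude is therefore $\epsilon\det\widetilde A(c)[c]$, and $\epsilon$ can be absorbed in one row.

For $a,j\le N$ we have $X_{aj}=\widetilde A_{ij}$, where $i$ is the site with $u_{i-1}=a-1$ and $u_i=a$. The other entries of $X$ are constants. Hence $O(L^4)$ gates labeled by $(a,q,j,i)$, built from $O(L^2)$ tests, suffice.

\section{Validity of Eqn.~(\ref{eq:span})}
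\label{app:span}

Let $s^{(l)}_j(c)\in\{0,1\}$ record whether neuron $j$ of layer $l$ is active on $c$. We call the collection of these functions the activation pattern. For given $L$, $D$ and $w$ there are finitely many patterns. Following the idea of Ref.~\cite{KM}, we define sets of $\{0,1\}$-valued functions by
\begin{equation}
\begin{split}
\mathcal X_0&=\{1,c_1,\dots,c_L\},\\
\mathcal X_l&=\mathcal X_{l-1}\cup\{s^{(l)}_j\chi:\ j\le w,\ \chi\in\mathcal X_{l-1}\}.
\end{split}
\end{equation}
A neuron equals $s^{(l)}_j$ times its argument. By induction, every output is a linear combination of the functions in $\mathcal X_D$, whose number is $M\le(L+1)(w+1)^D$.

Now expand the HFDS determinant along its hidden rows. There are $\binom{N+r}{r}\le(L+1)^r$ terms. Each is a maximal minor of $Z[c]$ times a maximal minor of $Y(c)$, and the latter is a combination of $M^r$ products $\chi_1\cdots\chi_r$. Therefore
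\begin{equation}
\Psi(c)=\sum_{\alpha=1}^RQ_{c\alpha}(Z)\,\lambda_\alpha,\qquad R\le P^{\,r}.\label{eq:Q}
\end{equation}
The $Q_{c\alpha}$ are integer polynomials in the entries of $Z$, determined by the pattern. The $\lambda_\alpha$ do not depend on $c$. This proves Eqn.~\eqref{eq:span} for an HFDS, with $\K=\Q(Z)$.

For the closure, let $\Psi\ne0$ be a limit of vectors $\Psi_t=Q(Z_t)\lambda_t$. After passing to a subsequence, we may assume that the following are independent of $t$:
\begin{enumerate}
\item the pattern, and hence the polynomial matrix $Q$;
\item a set $J$ of at most $R$ columns forming a basis of the column space of $Q(Z_t)$;
\item a set $I$ of $|J|$ rows maximizing $|\det Q_{IJ}(Z_t)|$.
\end{enumerate}
Let $S(Z)=Q_{\bullet J}(Z)\,Q_{IJ}(Z)^{-1}$, where $\bullet$ denotes all rows. Then $\Psi_t=S(Z_t)\,\Psi_t|_I$. By Cramer's rule and the choice of $I$, the entries of $S(Z_t)$ have modulus at most one. Along a further subsequence they converge to a matrix $S_\infty$, and $\Psi=S_\infty\Psi|_I$.

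Let $\K$ be generated by the entries of $S_\infty$. Then $\dim_\K\Psi\le|I|\le R$. The entries of $S(Z)$ are rational functions over $\Q$ of $Lm$ variables, so any $Lm+1$ of them satisfy a nonzero polynomial identity over $\Q$. The identity holds at each $Z_t$ and hence in the limit. Thus $\operatorname{trdeg}\K\le Lm$.

\section{Failure of State Matching with Few Hidden Fermions}
\label{app:lower}

This appendix proves Result~\ref{res:sep} apart from Eqn.~\eqref{eq:upper}. We take $L$ large enough that $k\le N$ and $2n^2\le L$.

\emph{1. The state is an NNBF.} Let $d_{\beta x}(c)$ be the number of sites of block $\beta$ on which $c$ differs from the pattern $x$. This is affine in $c$, and $\sigma(1-d_{\beta x})$ is the indicator of $x_\beta(c)=x$. With these $k2^n$ neurons, each $\tau_\beta=\theta_{\beta x_\beta(c)}$ is an output.

For numbers $\tau_1,\dots,\tau_k$, form a $k\times k$ matrix $\Theta$ by adding $\tau_\beta$ to the identity at position $(\beta,\beta+1\bmod k)$, with $\tau_1$ replaced by $(-1)^{k-1}\tau_1$. Then
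\begin{equation}
\det\Theta=1+\tau_1\cdots\tau_k.\label{eq:cycle}
\end{equation}
The output matrix $\widetilde A(c)=V(\Theta\oplus I_{N-k})$ therefore gives $\Psi_\theta$.

\emph{2. Good configurations.} Let $\K$ be any field with $\operatorname{trdeg}\K\le2L^2$. The table entries are algebraically independent over $\Q$, so
\begin{equation}
\operatorname{trdeg}\big(\K(\theta)/\K\big)\ge k2^n-2L^2 .
\end{equation}
A transcendence basis can be chosen among the generators~\cite{Lang}. Hence, after discarding at most $2L^2$ entries, the remaining \emph{good} entries are algebraically independent over $\K$. We call $c$ good if $\mu(c)$ uses only good entries.

Draw $c$ uniformly and reveal the sites of one block in turn. Each takes a prescribed value with conditional probability at most $(1-\nu)L/(L-n)$. By Eqn.~\eqref{eq:n}, a given table entry is therefore used with probability at most
\begin{equation}
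\frac{(1-\nu)^n}{(1-n/L)^n}\le2(1-\nu)^n\le\frac1{4L^2}.
\end{equation}
By the union bound, at least half of all configurations are good.

\emph{3. The bound.} The blocks cover all sites, so different good configurations give different nonconstant monomials $\mu(c)$ in the good entries. The corresponding amplitudes are thus linearly independent over $\K$, and
\begin{equation}
\dim_\K\Psi_\theta\ge\frac12\binom LN .
\end{equation}
If $r\le L$, then $L(N+r)\le2L^2$, and Eqn.~\eqref{eq:span} gives Eqn.~\eqref{eq:lower}. If $r>L$, then Eqn.~\eqref{eq:lower} holds trivially.

\emph{4. Almost every output layer.} Fix $(r,D,w)$ violating Eqn.~\eqref{eq:lower}. Let $\mathcal Z$ be the closure of the set of all vectors $Q(Z)\lambda$, over all patterns and all complex $Z$ and $\lambda$. It contains the closure of $r\HF(D,w)$. Appendix~\ref{app:span} applies to every point of $\mathcal Z$, so $\Psi_\theta\notin\mathcal Z$.

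The closure of the image of a complex polynomial map is an algebraic set~\cite{Mumford}, and $\mathcal Z$ is a finite union of such sets. Some polynomial therefore vanishes on $\mathcal Z$ but not at $\Psi_\theta$. For a fixed hidden layer, the NNBF amplitudes are polynomials in the output weights. The real output weights that lead into $\mathcal Z$ thus lie in the zero set of a nonzero polynomial, which has measure zero. A countable union over $(r,D,w)$ completes the argument.

\section{Reconstruction of $\Psi_\theta$ with $r$-HF}
\label{app:upper}

To prove Eqn.~\eqref{eq:upper}, divide the $k$ blocks into $rD$ groups $(a,l)$, with $a\le r$ and $l\le D$. Each group has at most $\lceil k/(rD)\rceil$ blocks and may be empty. Since $kn<L+n$, a group covers at most $L/(rD)+2n$ sites.

For a pattern $x$ on these sites, let $\tau_{al}(x)$ be the product of the group's table entries, and let $d_x(c)$ count the sites on which $c$ differs from $x$. Starting from $\pi_{a0}=1$, define
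\begin{equation}
\begin{split}
\pi_{al}=\sum_x\tau_{al}(x)\big[&\sigma(\pi_{a,l-1}-\Lambda d_x)\\
&-\sigma(-\pi_{a,l-1}-\Lambda d_x)\big].
\end{split}
\end{equation}
For large $\Lambda$ only the pattern of $c$ contributes. Each layer then multiplies $\pi_{a,l-1}$ by the product of one group, and $\prod_a\pi_{aD}=\mu(c)$.

Layer $l$ needs at most $2r\,4^n2^{L/(rD)}$ neurons for these sums and $L$ neurons to copy $c$. Take $A=V$, $B=0$ and $C=0$, and let $F$ be the $r\times r$ matrix of Eqn.~\eqref{eq:cycle} built from $\pi_{1D},\dots,\pi_{rD}$. The resulting HFDS is $\Psi_\theta$.

\section{Failure of State Matching with an Exponential Jastrow}
\label{app:exp}

We prove Result~\ref{res:exp}, assuming again that $r\le L$. Let $\K=\Q(Z)$, and define good entries and configurations as in Appendix~\ref{app:lower}. By Appendix~\ref{app:span},
\begin{equation}
e^{f(c)}=\prod_{\chi\in\mathcal X_D}z_\chi^{\chi(c)},\qquad \psi(c)=\sum_{\alpha=1}^RQ_{c\alpha}\lambda_\alpha ,
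\end{equation}
with $z_\chi\ne0$ and $Q_{c\alpha}\in\K$. Let $\mathbb F$ be generated over $\K$ by the good entries, and let $\mathbb E=\K(\theta,z,\lambda)$.

Define a derivation $\partial$ of $\mathbb F$ by $\partial\K=0$ and $\partial\theta_{\beta x}=\theta_{\beta x}$ for good entries. In characteristic zero it extends to $\mathbb E$~\cite{Lang}. For good $c$ we have $\partial\mu=k\mu$ and $1+\mu\ne0$, so $\psi(c)\ne0$. The logarithmic derivative of $\Psi_\theta=e^f\psi$ is
\begin{equation}
\frac{k\mu(c)}{1+\mu(c)}=\sum_\chi\chi(c)\frac{\partial z_\chi}{z_\chi}+\frac{\partial\psi(c)}{\psi(c)}.\label{eq:logder}
\end{equation}

Let $\mathcal W$ be the span over $\K$ of all $\lambda_\alpha$, $\partial\lambda_\alpha$ and $\lambda_\alpha\,\partial z_\chi/z_\chi$. Its dimension is $d\le R(M+2)\le P^{\,r+1}$. Multiplying Eqn.~\eqref{eq:logder} by $\psi(c)$ shows that
\begin{equation}
\xi_c=\frac{k\mu(c)\psi(c)}{1+\mu(c)},\qquad \eta_c=k\psi(c)-\xi_c
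\end{equation}
both lie in $\mathcal W$. Moreover $\eta_c=k\psi(c)/(1+\mu(c))\ne0$ and $\xi_c=\mu(c)\,\eta_c$.

Since $\mathbb F$ is infinite, there is an $\mathbb F$-linear map $\mathbb E\to\mathbb F$ that is nonzero on each of the finitely many $\eta_c$. Apply it to $\mathcal W$ and clear a common denominator. We obtain a $\K$-space of polynomials in the good entries, of dimension at most $d$. In a fixed monomial order, its nonzero elements have at most $d$ different leading monomials.

The relation $\xi_c=\mu(c)\eta_c$ is preserved by both operations, so each $\mu(c)$ is a ratio of two of these leading monomials. There are therefore at most $d^2$ good configurations, and $P^{\,2r+2}\ge\frac12\binom LN$.

\section{Bound on the Fidelity}
\label{app:fid}

We prove Result~\ref{res:fid}. Pair the sites as $(1,2),(3,4),\dots$, and let $i'$ be the partner of $i$. For a site $i$ in the $\beta$th group of four, let row $i$ of $\widetilde A$ have the single entry $c_{i'}$. This entry sits in column $2\beta-1$ if $i$ is odd and in column $2\beta$ if $i$ is even. The determinant is one when every group has the pattern $1100$ or $0011$, and zero otherwise. Hence $\Xi\in\NNBF(1,L)$.

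A neuron with $b$-bit weights is a function of an integer linear form $\ell(c)$ with at most $H=2^{b+1}L+1$ consecutive values. By the discrete Fourier transform, it is a combination of the $H$ functions $e^{2\pi it\ell(c)/H}$. Each has the product form $\prod_{j\in c}z_j$, and $t=0$ gives the constant. By linearity in each hidden row, the HFDS is a sum of at most $(wH)^r$ terms
\begin{equation}
\Big(\prod_{j\in c}z_j\Big)\det\begin{bmatrix}Z[c]\\Y_0\end{bmatrix},
\end{equation}
with $Y_0$ constant. Such a term vanishes unless $Y_0$ has rank $r$. In that case column operations bring $Y_0$ to $[0\ I]$, and the $z_j$ rescale the rows of the SPO. So each term is a multiple of a Slater determinant.

Now split every site into two by the isometry $a_i^\dagger\mapsto(a_{i\mathrm L}^\dagger+a_{i\mathrm R}^\dagger)/\sqrt2$. A Slater determinant becomes a sum of $2^N$ products across the cut between L and R. The image of $\Psi$ therefore has Schmidt rank at most $K=(wH)^r2^{L/2}$.

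One factor of $\Xi$ has squared Schmidt coefficients $1/4$ (twice) and $1/8$ (four times), whose squares sum to $3/16$. Each factor has an even particle number, so the signs from moving all L operators to the left depend only on the L configuration. The Schmidt spectrum $\{p_j\}$ of the image of $\Xi$ is thus the product spectrum. By the Eckart--Young theorem, the fidelity is at most the sum of the $K$ largest $p_j$. The Cauchy--Schwarz inequality then gives
\begin{equation}
|\langle\Xi|\Psi\rangle|^2\le\Big(K\sum_jp_j^2\Big)^{1/2}=(wH)^{r/2}(3/4)^{L/8}.
\end{equation}

The dependence on $b$ cannot be dropped. The form $\ell=\sum_j2^{j-1}(c_{2j-1}-c_{2j})$ vanishes exactly when all partners agree, and $\sigma(\ell+1)-2\sigma(\ell)+\sigma(\ell-1)$ is the indicator of this event. Multiplying it by the Slater determinant with orbitals $e_{4\beta-3}+e_{4\beta-1}$ and $e_{4\beta-2}+e_{4\beta}$ gives $\Xi$, with $r=1$, $w=3$ and $b=L/2$.

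\section{Notations}

Table~\ref{tab:notation} lists the symbols that are shared between sections.

\begin{table}[h]
\caption{\label{tab:notation}Symbols used in this paper.}
\begin{ruledtabular}
\begin{tabular}{ll}
$L$, $N$ & numbers of sites and fermions ($L_s$, $N_s$ in Ref.~\cite{LiuClark})\\
$r$, $m$ & number of hidden fermions, and $N+r$\\
$D$, $w$ & number of hidden layers and their width\\
$c$, $\bar c$ & occupied and empty sites\\
$\widetilde A(c)$ & backflow SPO matrix\\
$Z$ & static $L\times m$ matrix $[A\ B]$\\
$Y(c)$ & $r\times m$ output matrix $[C\ F]$\\
$P$ & $(L+1)^2(w+1)^D$\\
$n$, $k$ & size and number of the blocks of $\Psi_\theta$\\
$\mu(c)$ & product of table entries, Eqn.~\eqref{eq:target}
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Foulkes} W.~M.~C. Foulkes, L.~Mitas, R.~J. Needs, and G.~Rajagopal, Rev. Mod. Phys. \textbf{73}, 33 (2001).
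\bibitem{CarleoTroyer} G.~Carleo and M.~Troyer, Science \textbf{355}, 602 (2017).
\bibitem{LuoClark} D.~Luo and B.~K. Clark, Phys. Rev. Lett. \textbf{122}, 226401 (2019).
\bibitem{Moreno} J.~Robledo Moreno, G.~Carleo, A.~Georges, and J.~Stokes, \emph{Fermionic wave functions from neural-network constrained hidden states}, arXiv:2111.10420.
\bibitem{LiuClark} Z.~Liu and B.~K. Clark, \emph{Unifying view of fermionic neural network quantum states: From neural network backflow to hidden fermion determinant states}, arXiv:2311.09450.
\bibitem{Sharma} L.~Sharma, A.~Shokry, R.~Nutakki, O.~Simard, M.~Ferrero, and F.~Vicentini, \emph{Comparing symmetrized determinant neural quantum states for the Hubbard model}, arXiv:2510.11710.
\bibitem{Bohrdt} A.~Bohrdt, \emph{Neural quantum states for strongly correlated systems}, arXiv:2612.05679.
\bibitem{CarleoRossi} G.~Carleo and R.~Rossi, \emph{A fixed universal determinant is variationally complete for continuum fermions}, arXiv:2608.14476.
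\bibitem{ZweigBruna} A.~Zweig and J.~Bruna, \emph{Towards antisymmetric neural ansatz separation}, arXiv:2208.03264.
\bibitem{KM} N.~Krishnan and E.~Mossel, \emph{Depth lower bounds for ReLU networks with binary inputs}, arXiv:2606.18540.
\bibitem{SS} V.~Shoup and R.~Smolensky, \emph{Lower bounds for polynomial evaluation and interpolation problems}, Comput. Complexity \textbf{6}, 301 (1997).
\bibitem{LiHoles} Y.~Li, Z.~Wu, B.~Zhang, W.-H. Fang, and Z.~Li, \emph{Spin-adapted neural network backflow for symmetry-preserving simulations of strongly correlated electrons}, arXiv:2604.06841.
\bibitem{Changlani} H.~J. Changlani, J.~M. Kinder, C.~J. Umrigar, and G.~K.-L. Chan, Phys. Rev. B \textbf{80}, 245116 (2009).
\bibitem{AL} N.~Abrahamsen and L.~Lin, \emph{Anti-symmetric Barron functions and their approximation with sums of determinants}, arXiv:2303.12856.
\bibitem{Wei} F.~Wei, K.-W. Wu, Z.~Liu, and Z.-W. Liu, \emph{Robust exponential lower bounds for fermionic and bosonic Gaussian ranks}, arXiv:2610.02172.
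\bibitem{RS} O.~Reardon-Smith, \emph{Exponential lower bounds on ranks in fermionic and bosonic linear optics}, arXiv:2610.03699.
\bibitem{Lang} S.~Lang, \emph{Algebra}, 3rd ed. (Springer, 2002), Chap.~VIII.
\bibitem{Mumford} D.~Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties} (Springer, 1976), Chap.~2.
\end{thebibliography}

\end{document}
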